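\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,natbib}
\usepackage[margin=0.9in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ch}{\mathrm{C}}

\begin{document}

\title{Unanimous choices in multilateral matching\\ with scale economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Huang's theorem that the Constrained Serial Dictatorship algorithm yields a weakly setwise stable outcome in every multilateral market with scale economies. Call a set of contracts unanimous if, when all agents choose from it, each contract is taken by all of its signatories or by none. Under scale economies, an individually rational outcome and a weak setwise block of it together form a unanimous set. In any market, agents who choose from a unanimous set containing the algorithm's output select exactly that output. The theorem follows from these two facts. We also reprove the companion results on stability and setwise stability.
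\end{abstract}

\section{Introduction}

Joint ventures, research consortia, and treaties bind several parties at once, and each party may take part in many such agreements. A renegotiation within one group can therefore affect people outside it: a firm that joins a new venture may leave an old one, and its former partners may then wish to give up further commitments. These repercussions are an obstacle to finding a stable outcome, that is, a set of contracts that no group wishes to renegotiate.

Existence results typically restrict preferences. Substitutability suffices in two-sided markets (\citealp{KC82}; \citealp{HM05}), and \cite{RY20} showed that complementarity suffices in multilateral markets. \cite{BH21} instead restricted which groups can contract. Among the concepts they studied are setwise stability (\citealp{S99}; \citealp{EO06}) and weak setwise stability (\citealp{KW09}).

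\cite{H23} weakened complementarity to \textbf{scale economies}: when an agent replaces contracts, every partner in the discarded contracts appears in the new ones. The main theorem of that paper (Theorem 1) states that, under this condition, its \textbf{Constrained Serial Dictatorship} (CSD) algorithm finds a weakly setwise stable outcome. The original proof, which is the only one we know of, shows that the output is individually rational, that it is efficient among individually rational outcomes, and that such outcomes have no weak setwise block. The last step takes most of the work. It constructs the outcome left by a block, examines members and outsiders separately, and rules out three cases: the coalition contains everyone, it has outsiders but keeps their contracts, or it drops a contract with an outsider.

We replace this case analysis by an observation about a single contract. Let every agent, inside the coalition or not, choose from the old and the new contracts together. Under scale economies, \emph{a contract rejected by one signatory is rejected by all of them}. We call a set of contracts with this property \textbf{unanimous}. The contracts that survive give every agent her best choice, so individual rationality and the welfare comparison are immediate for all agents at once. It follows that agents choose exactly the CSD output from any unanimous set containing it. Applied once, this fact shows that the output is individually rational. Applied again, it shows that the output has no weak setwise block.

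The same fact directly gives a stable outcome when each group negotiates at most one contract and contracts of different groups are complementary. This is Proposition 3 of \cite{H23}, derived there from the main theorem and two more lemmas. We also prove Theorem 2 of that paper, on setwise stability under ordinal scale economies.

The theorems, the conditions, the algorithm, and the plan of turning a block into a better individually rational outcome are all due to \cite{H23}. \cite{H26} follows a similar plan, under different assumptions, in markets where a regulator signs every contract. Deleting every contract that someone rejects is one round of the one-sided Deferred Acceptance algorithm of \cite{RY20}. Looking at the first agent for whom two outcomes differ is the usual efficiency argument for serial dictatorships, and it underlies Lemma 3 of \cite{H23}. Our contribution is the reduction of both requirements of weak setwise stability to unanimity. The proofs use no earlier result.

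Section \ref{Sec_M} sets out the model and defines unanimous sets. Section \ref{Sec_Scale} proves the main theorem and the result on stability, and Section \ref{Sec_ordinal} treats setwise stability. The Appendix contains the three proofs not given in the text.

\section{Model}\label{Sec_M}

We work in the model of \cite{H23}. The agents are $I=\{1,\ldots,n\}$ with $n\geq2$, and $X$ is a finite set of contracts. A contract $x$ has a set $\N(x)\subseteq I$ of at least two signatories. Subsets of $X$ are called \textbf{outcomes}. For $Y\subseteq X$, write
\[
Y_i\equiv\{x\in Y\mid i\in\N(x)\},\qquad \N(Y)\equiv\bigcup_{x\in Y}\N(x).
\]
Agent $i$ ranks the subsets of $X_i$ by a strict linear order $\succ_i$, and $\succeq_i$ means preferred or equal. Her \textbf{choice} $\Ch_i(Y)$ from $Y\subseteq X$ is her best subset of $Y_i$. She \textbf{rejects} $x$ from $Y$ if $x\in Y_i\setminus\Ch_i(Y)$.

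\subsection{Stability concepts}

We call $Y$ \textbf{individually rational} when $\Ch_i(Y)=Y_i$ for every agent $i$. The empty outcome is an example.

\begin{definition}\label{Def_block}
Let $Y\subseteq X$, and let $Z\subseteq X\setminus Y$ be nonempty.
\begin{description}
\item[(i)] $Z$ \textbf{blocks} $Y$ if $Z_i\subseteq\Ch_i(Y\cup Z)$ for every $i\in\N(Z)$.
\item[(ii)] $Z$ \textbf{weakly setwise blocks} $Y$ if some $Y^*\subseteq Y\cup Z$ satisfies $Z_i\subseteq Y^*_i=\Ch_i(Y\cup Z)$ for every $i\in\N(Z)$.
\item[(iii)] $Z$ \textbf{setwise blocks} $Y$ if some $Y^*$ with $Z\subseteq Y^*\subseteq Y\cup Z$ satisfies $\Ch_i(Y^*)=Y^*_i\succ_iY_i$ for every $i\in\N(Z)$.
\end{description}
An individually rational outcome is \textbf{stable}, \textbf{weakly setwise stable}, or \textbf{setwise stable} when it has no block of type (i), (ii), or (iii), respectively.
\end{definition}

\subsection{Unanimous sets}

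\begin{definition}
A set $M\subseteq X$ is \textbf{unanimous} if every contract rejected from $M$ by one of its signatories is rejected from $M$ by all of them.
\end{definition}

An individually rational outcome is unanimous, since nothing is rejected from it. If $M$ is unanimous, a contract chosen by one signatory is rejected by none. Hence the set $W$ of contracts in $M$ that nobody rejects satisfies
\begin{equation}\label{eq_W}
W_i=\Ch_i(M)\quad\text{for every } i\in I.
\end{equation}
Each agent $i$ thus weakly prefers $W_i$ to every subset of $M_i$. In particular, $W$ is individually rational.

\section{Scale economies}\label{Sec_Scale}

This section derives the main theorem from two lemmas. The first concerns scale economies alone, and the second concerns the algorithm alone.

\subsection{Scale economies and unanimity}

\begin{definition}[\citealp{H23}]
A market has \textbf{scale economies} if, for every agent $i$ and all $Y\subseteq M\subseteq X$,\footnote{The original definition takes $Y\subset M\subseteq X_i$. The two forms are equivalent because $\Ch_i(Y)=\Ch_i(Y_i)$ and the inclusion is trivial when $Y_i=M_i$.}
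\[
\N(\Ch_i(Y)\setminus\Ch_i(M))\subseteq\N(\Ch_i(M)\setminus\Ch_i(Y)).
\]
\end{definition}

\begin{lemma}\label{lma_unan}
Under scale economies, if $Z$ weakly setwise blocks an individually rational outcome $Y$, then $Y\cup Z$ is unanimous.
\end{lemma}

The reason is that all signatories of a rejected contract must belong to the blocking coalition, whose members agree on what to keep. For example, suppose Ana can sign $x$ and $y$ with Bob, and $z$ with Carol. With unlisted sets ranked below $\emptyset$, let the preferences be
\begin{equation}\label{exam}
\text{Ana}:\{y,z\}\succ\{x,z\}\succ\emptyset,\qquad
\text{Bob}:\{y\}\succ\{x\}\succ\emptyset,\qquad
\text{Carol}:\{z\}\succ\emptyset.
\end{equation}
Here $\{y\}$ weakly setwise blocks $\{x,z\}$. The only contract rejected from $\{x,y,z\}$ is $x$, and both of its signatories reject it. If Ana's favorite set were $\{y\}$ instead, she would reject $z$ while Carol chose it. Ana would then be abandoning a partner, which scale economies forbid.

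\subsection{The Constrained Serial Dictatorship algorithm}

Fix any ordering of the agents and number them accordingly. The CSD algorithm of \cite{H23} builds a pool of contracts, starting from $Y^0\equiv\emptyset$.

\begin{description}
\item[Step $k$, $1\leq k\leq n-1$.] A set $D\subseteq X_k$ is \emph{admissible} if it contains no contract of an earlier agent and $Y^{k-1}\cup D$ lies inside some individually rational outcome. Agent $k$ picks the admissible $D$ for which $(Y^{k-1}\cup D)_k$ is best for her, and the pool becomes $Y^k\equiv Y^{k-1}\cup D$.
\end{description}

The empty set is admissible at every step, so the output $Y\equiv Y^{n-1}$ is well defined. A contract can enter the pool only at the step of its first signatory. Therefore $Y^k=Y_1\cup\cdots\cup Y_k$, and agent $k$ ends her step holding exactly $Y_k$.

\begin{lemma}\label{lma_alg}
Let $Y$ be the CSD output in an arbitrary market. If $W$ is individually rational and $W_i\succeq_iY_i$ for every $i\in I$, then $W=Y$. In particular,
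\begin{equation}\label{eq_key}
\Ch_i(M)=Y_i\quad\text{for every unanimous } M\supseteq Y \text{ and every } i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $W\neq Y$, and let $k$ be the first agent with $W_k\neq Y_k$. Then $k<n$, since every contract has at least two signatories. The pool before Step $k$ is $Y^{k-1}=W_1\cup\cdots\cup W_{k-1}$. So $D=W_k\setminus Y^{k-1}$ involves no earlier agent and keeps the pool inside $W$. This admissible set gives agent $k$ the contracts $W_k\succ_kY_k$, contradicting her pick. For (\ref{eq_key}), take $W$ as in (\ref{eq_W}).
\end{proof}

The main theorem follows from two applications of (\ref{eq_key}).

\begin{theorem}[\citealp{H23}]\label{thm_main}
Under scale economies, the CSD output is weakly setwise stable for every ordering of the agents.
\end{theorem}

\begin{proof}
The last step leaves the output $Y$ inside an individually rational, hence unanimous, outcome $M$. By (\ref{eq_key}), $M_i=\Ch_i(M)=Y_i$ for every $i$, so $Y=M$ is individually rational.

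If $Z$ weakly setwise blocks $Y$, then $Y\cup Z$ is unanimous by Lemma \ref{lma_unan}. By (\ref{eq_key}), $Z_i\subseteq\Ch_i(Y\cup Z)=Y_i$ for every $i\in\N(Z)$. This is impossible, because $Z$ is nonempty and disjoint from $Y$.
\end{proof}

The first paragraph supplies a step left implicit in the original proof. A set contained in an individually rational outcome need not be individually rational, as $\{z\}\subseteq\{y,z\}$ shows in the market (\ref{exam}).

The argument also recovers Lemma 1 of \cite{H23}, which applies beyond the CSD output. Under scale economies, if $Z$ weakly setwise blocks any individually rational outcome $Y$, then (\ref{eq_W}) with $M=Y\cup Z$ gives an individually rational outcome that contains $Z$ and Pareto dominates $Y$.

\subsection{One contract per group}

Unanimity also handles blocks of type (i) in markets where every agent $i$ satisfies the following two assumptions of \cite{H23}.
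\begin{description}
\item[(a)] \emph{Each group negotiates at most one contract.} If $A\subseteq X_i$ and $A\succ_i\emptyset$, then distinct contracts in $A$ have distinct sets of signatories.
\item[(b)] \emph{Contracts of different groups are complementary.} If $A,B\subseteq X_i$ are disjoint, $x\in A=\Ch_i(A)$, and no $z\in B$ has $\N(z)=\N(x)$, then $x\in\Ch_i(A\cup B)$.
\end{description}
Suppose Ana gives up a contract during a block. By (b), the same group is signing a new contract. All members of the group accept the new contract, so by (a) they all give up the old one. This is unanimity, and (\ref{eq_key}) applies again.

\begin{proposition}[\citealp{H23}]\label{prop_stable}
Under (a) and (b), the CSD output is stable for every ordering of the agents.
\end{proposition}

\section{Ordinal scale economies}\label{Sec_ordinal}

Members of a setwise block need not receive their best choices. In this section we therefore use the first assertion of Lemma \ref{lma_alg} in place of (\ref{eq_key}).

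\begin{definition}[\citealp{H23}]\label{Def_OSE}
A market has \textbf{ordinal scale economies} if the following holds for every agent $i$. Let $A,B\subseteq X_i$ satisfy $\Ch_i(A)=A$, $\Ch_i(B)=B$, and $B\succ_iA$. If $R\subseteq A\setminus B$ and every contract in $R$ has a signatory outside $\N(B\setminus A)$, then $\Ch_i(B\cup R)=B\cup R$.
\end{definition}

\begin{lemma}\label{lma_OSE}
Under ordinal scale economies, let $Z$ setwise block an individually rational outcome $Y$, with $Y^*$ as in Definition \ref{Def_block}(iii). Then
\[
W\equiv Y^*\cup\{x\in Y\mid \N(x)\not\subseteq\N(Z)\}
\]
is individually rational, and $W_i\succeq_iY_i$ for every $i\in I$.
\end{lemma}

If Ana and Bob form the block, then $W$ carries out their plan while preserving all of Carol's contracts. The same outcome appears in the last case of the proof of Lemma 5 in \cite{H23}. Our only change is to define it at the outset, which makes the two earlier cases unnecessary.

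Now let $Y$ be the CSD output. It is individually rational by the first paragraph of the proof of Theorem \ref{thm_main}, which holds in every market. If $Z$ setwise blocked $Y$, Lemmas \ref{lma_OSE} and \ref{lma_alg} would give $Z\subseteq W=Y$, a contradiction. This proves the second theorem.

\begin{theorem}[\citealp{H23}]
Under ordinal scale economies, the CSD output is setwise stable for every ordering of the agents.
\end{theorem}

\section{Appendix}

\subsection{Omitted proofs}

\begin{proof}[Proof of Lemma \ref{lma_unan}]
Let agent $i$ reject $x$ from $M=Y\cup Z$. Then $\N(x)\subseteq\N(Z)$. This is clear if $x\in Z$; otherwise $x\in Y_i=\Ch_i(Y)$, and scale economies give
\[
\N(x)\subseteq\N(\Ch_i(M)\setminus Y_i)\subseteq\N(Z).
\]
So every signatory $j$ of $x$ has $\Ch_j(M)=Y^*_j$, with $Y^*$ as in Definition \ref{Def_block}(ii). Since $i$ rejects $x$, we have $x\notin Y^*$, and thus every signatory rejects $x$.
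\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_stable}]
The output $Y$ is individually rational by the first paragraph of the proof of Theorem \ref{thm_main}. Suppose $Z$ blocks $Y$, and let agent $i$ reject $x$ from $M=Y\cup Z$. No contract of $Z$ is rejected from $M$, so $x\in Y_i$. By (b) with $A=Y_i$ and $B=Z_i$, some $z\in Z$ has $\N(z)=\N(x)$. Every $j\in\N(x)$ then has $z\in\Ch_j(M)$, so $\Ch_j(M)\succ_j\emptyset$, and (a) gives $x\notin\Ch_j(M)$. Hence $M$ is unanimous. By (\ref{eq_key}), $Z_j\subseteq\Ch_j(M)=Y_j$ for every $j\in\N(Z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_OSE}]
If $i\notin\N(Z)$, then $Y_i\subseteq W\subseteq Y\cup Z$ gives $W_i=Y_i$, and so $\Ch_i(W)=W_i$. If $i\in\N(Z)$, put $A=Y_i$, $B=Y^*_i$, and $R=W_i\setminus Y^*_i$. Every contract in $R$ belongs to $A\setminus B$ and has a signatory outside $\N(Z)\supseteq\N(B\setminus A)$. Definition \ref{Def_OSE} gives $\Ch_i(W)=W_i$. Since $Y^*_i\subseteq W_i$, it follows that $W_i\succeq_iY^*_i\succ_iY_i$.
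\end{proof}

\begin{thebibliography}{99}

\bibitem[Bando and Hirai(2021)]{BH21} Bando, K., Hirai, T., 2021. Stability and venture structures in multilateral matching. \emph{Journal of Economic Theory}, 196, 105292.

\bibitem[Echenique and Oviedo(2006)]{EO06} Echenique, F., Oviedo, J., 2006. A theory of stability in many-to-many matching markets. \emph{Theoretical Economics}, 1, 233--273.

\bibitem[Hatfield and Milgrom(2005)]{HM05} Hatfield, J.W., Milgrom, P.R., 2005. Matching with contracts. \emph{American Economic Review}, 95, 913--935.

\bibitem[Huang(2023)]{H23} Huang, C., 2023. Multilateral matching with scale economies. arXiv:2310.19479. Result numbers refer to the version of February 2025.

\bibitem[Huang(2026)]{H26} Huang, C., 2026. Stable matching under regulation. arXiv:2610.34412.

\bibitem[Kelso and Crawford(1982)]{KC82} Kelso, A.S., Crawford, V.P., 1982. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50, 1483--1504.

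\bibitem[Klaus and Walzl(2009)]{KW09} Klaus, B., Walzl, M., 2009. Stable many-to-many matchings with contracts. \emph{Journal of Mathematical Economics}, 45, 422--434.

\bibitem[Rostek and Yoder(2020)]{RY20} Rostek, M., Yoder, N., 2020. Matching with complementary contracts. \emph{Econometrica}, 88(5), 1793--1827.

\bibitem[Sotomayor(1999)]{S99} Sotomayor, M., 1999. Three remarks on the many-to-many stable matching problem. \emph{Mathematical Social Sciences}, 38, 55--70.

\end{thebibliography}
\end{document}
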